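# Recursively Perturbed Mirror Descent: Optimal Last-Iterate Exponents for Learning in Games

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines the optimal last-iterate exponents for learning in monotone games with noisy gradient feedback. The payoff gradient may be only $\nu$-Hölder, the noise may have only a $p$-th moment with $1<p\le2$, and the norm may be any whose square is strongly convex, which covers the $\ell^1$ geometry of mixed strategies. Write $\kappa=p/(p-1)$. We propose *Recursively Perturbed Mirror Descent* (RPMD), a deterministic, uncoupled, anytime algorithm. The profile it plays in round $t$ has gap at most $t^{-\beta+o(1)}$, where $\beta=\nu/(1+\kappa\nu)$. With a shared random seed, the expected gap improves to $t^{-\alpha+o(1)}$, where $\alpha=\min\{1/\kappa,(1+\nu)/(3+\kappa\nu)\}$. We prove that both exponents are optimal. Hence shared randomness always improves the exponent, and with it, anytime convergence attains the known-horizon exponent exactly when $p\le3/2$.

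## 1. Introduction

This study concerns learning in monotone games, a class that contains concave-convex games, zero-sum polymatrix games and Cournot competition. In each round, every player sees a noisy version of her own payoff gradient. The goal is *last-iterate convergence*: the profile actually played should approach equilibrium.

Payoff perturbation is a standard way to achieve this. Abe et al. (2024) proposed Adaptively Perturbed Mirror Descent (APMD), which penalizes the distance to a periodically updated *slingshot* strategy. Their Theorem 4.5 bounds the expected gap at a known horizon $T$ by $\mathcal O(\ln T/T^{1/10})$. Abe et al. (2025) raised the exponent to $1/7$, and recursive regularization gives $\tilde{\mathcal O}(T^{-1/2})$ if only the final profile is evaluated (Ji et al., 2026; Alacaoglu, 2026). For a guarantee in *every* round, the best rate we know of is $\mathcal O(t^{-1/4})$ (Kim & Alacaoglu, 2026).

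All of these rates assume a Euclidean norm, a Lipschitz gradient and finite variance. In the non-Euclidean geometries that motivate mirror descent, Abe et al. (2024) prove convergence to equilibrium only asymptotically, and only when each perturbed game is solved exactly.

We relax all three assumptions and find the optimal exponents over the whole resulting range. An entry $\gamma$ below means that the rate $t^{-\gamma+o(1)}$ is attainable and that no larger exponent is attainable uniformly in the dimension.

| Guarantee | General $(p,\nu)$ | $\nu=1$ | $p=2,\ \nu=1$ |
|---|---|---|---|
| Every round, no shared randomness | $\beta=\frac{\nu}{1+\kappa\nu}$ | $\frac{p-1}{2p-1}$ | $1/3$ |
| Every round in expectation, shared seed | $\alpha=\min\{\frac1\kappa,\frac{1+\nu}{3+\kappa\nu}\}$ | $\min\{\frac{p-1}{p},\frac{2p-2}{4p-3}\}$ | $2/5$ |
| One known horizon | $1/\kappa$ | $\frac{p-1}{p}$ | $1/2$ |

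Our contributions are threefold. First, one recursive procedure gives all the upper bounds. It uses neither nonexpansive proximal maps nor finite variance, on which the Euclidean analyses rely. Second, we prove matching lower bounds, which show that the threshold $p=3/2$ is intrinsic. Third, we prove that shared randomness is necessary to exceed $\beta$.

## 2. Preliminaries

**Monotone games.** Player $i\in[N]$ has a compact convex strategy set $\mathcal X_i\subset\mathbb R^{d_i}$ and a payoff $v_i$ that is differentiable in her own strategy. Let $\mathcal X=\prod_i\mathcal X_i$, $V=(\nabla_{\pi_i}v_i)_i$ and $F=-V$.

Each player has a norm $\|\cdot\|_i$ such that $\frac12\|\cdot\|_i^2$ is differentiable and $\rho$-strongly convex with respect to $\|\cdot\|_i$, where $\rho\in(0,1]$. Put $\|x\|^2=\sum_i\|x_i\|_i^2$, with dual norm $\|\cdot\|_*$. The regularizer $\psi=\frac12\|\cdot\|^2$ is then $\rho$-strongly convex, and
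$$\langle\nabla\psi(x),x\rangle=\|x\|^2,\qquad\|\nabla\psi(x)\|_*=\|x\|.$$
We assume $\operatorname{diam}\mathcal X\le D$ and, for some $\nu\in(0,1]$ and all $x,y\in\mathcal X$,
$$\langle F(x)-F(y),x-y\rangle\ge0,\qquad\|F(x)\|_*\le M,\qquad\|F(x)-F(y)\|_*\le M\big(\|x-y\|/D\big)^\nu .$$

**Example 2.1 (Euclidean games).** The smooth monotone games of Abe et al. (2024) have $\rho=\nu=1$.

**Example 2.2 (Mixed strategies).** For $d\ge3$ actions, use the $\ell^s$-norm with $s=1+1/\ln d$. It is within a factor $e$ of the $\ell^1$-norm, and $\rho=s-1=1/\ln d$ (Ball et al., 1994). So it suffices to bound gradients and noise in $\ell^\infty$.

**Nash equilibrium and gap function.** We measure proximity to equilibrium by
$$\mathrm{GAP}(x)=\max_{u\in\mathcal X}\langle V(x),u-x\rangle,$$
which vanishes exactly at the Nash equilibria.

**Problem setting.** In round $t=1,2,\dots$ the players choose $\pi^t\in\mathcal X$, and player $i$ observes the $i$-th block of $V(\pi^t)+\xi^t$. For the history $\mathcal F_t$ preceding this observation, we assume
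$$\mathbb E[\xi^t\mid\mathcal F_t]=0,\qquad\mathbb E\big[\|\xi^t\|_*^p\mid\mathcal F_t\big]\le M^p,\qquad p\in(1,2].$$
The case $p=2$ covers Assumption B.5 of Abe et al. (2024). The players know $D,M,\rho,p,\nu$.

An algorithm is *uncoupled* if each player's strategy depends only on her own past feedback and her random seed. It has *no shared randomness* if the seeds are independent.

**Other notations.** We use $\kappa=p/(p-1)\ge2$ and the exponents $\alpha,\beta$ of Section 1. They satisfy $\beta<\alpha\le1/\kappa$, and $\alpha=1/\kappa$ if and only if $p\le3/2$. The letter $c$ denotes positive constants depending only on $p$ and $\nu$. In the algorithm and its analysis, we rescale the norms and payoffs so that $D=M=1$.

## 3. Recursively Perturbed Mirror Descent

APMD keeps one slingshot of fixed strength. RPMD keeps a stack of slingshots of geometrically increasing strengths.

### 3.1 Stacked Slingshot Perturbation

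A *perturbation* is a finite sum $h=\sum_j\lambda_j\psi(\cdot-\sigma_j)$ with $\lambda_j>0$ and slingshots $\sigma_j\in\mathcal X$. Its *strength* is $\mu=\sum_j\lambda_j$.

The *residual* $r_h(x)$ is the least $a\ge0$ such that
$$\langle F(x)+\nabla h(x),x-u\rangle\le a\|x-u\|\quad\text{for all }u\in\mathcal X.$$
We write $r(x)$ when $h=0$. Then $\mathrm{GAP}(x)\le r(x)\le1$.

The operator $F+\nabla h$ is continuous and $\rho\mu$-strongly monotone, so $r_h$ has a unique zero $\pi^h$ (Facchinei & Pang, 2003). The definitions give
$$\rho\mu\|x-\pi^h\|\le r_h(x),\qquad|r_{h+h'}(x)-r_h(x)|\le\|\nabla h'(x)\|_*.\tag{1}$$

### 3.2 Slingshot Strategy Update

For a target accuracy $\varepsilon\le1/2$, set
$$H=\lceil C_\nu\rho^{-3}\ln(2/\varepsilon)\rceil,\quad m_*=\big\lceil e^{\sqrt{\ln(1/\varepsilon)\ln H}}\big\rceil,\quad K=(m_*H)^2,\quad n=KH,\quad\theta=\frac{\rho}{4K},$$
and $J=\lceil\nu^{-1}\log_2(H/\varepsilon)\rceil$. Both $J$ and $\ln K$ are $\mathcal O_\nu(\ln H+\ln(1/\varepsilon))$. We may therefore fix $C_\nu$, depending only on $\nu$, so large that
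$$H\ge200\rho^{-3},\qquad30J\le\rho H,\qquad e^{-\rho H/16}\le\varepsilon K^{-4}.\tag{2}$$

The players interact with the game only through the routine $\mathrm{Est}(x,\delta)$. It plays $x$ for $K$ batches of $\lceil(H^2/\delta)^\kappa\rceil$ rounds, and each player averages her negated feedback over each batch. Around each of her $K$ averages she takes the smallest dual-norm ball containing more than half of them. She outputs the average whose ball is smallest.

Algorithm 1 has a parameter $m\in\{1,m_*\}$, and all its variables are local.

**Algorithm 1.** $\mathrm{Solve}(h,x,\delta)$

1. Let $\mu$ be the strength of $h$. While $\mu<(2/\rho)(\delta/H)^{1-1/\nu}$, make the following *pass*.
   - *Settle.* Repeat $n$ times: $x\leftarrow\mathrm{Solve}(h+K\mu\psi(\cdot-x),\,x,\,m\delta)$.
   - *Locate.* Set $q\leftarrow\mu\psi(\cdot-x)$ and $\sigma\leftarrow x$. Repeat $n$ times:
     - $y\leftarrow\mathrm{Solve}(h+K\mu\psi(\cdot-\sigma),\,x,\,m\delta)$, then $g\leftarrow\mathrm{Est}(y,\delta)$;
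     - $q\leftarrow(1-\theta)q+\theta(\langle g,\cdot\rangle+h)$, then $\sigma\leftarrow\arg\min_{\mathcal X}q$.
   - *Update.* Set $h\leftarrow h+\mu\psi(\cdot-\sigma)$ and $\mu\leftarrow2\mu$.
2. *Finish.* Repeat $n$ times: $g\leftarrow\mathrm{Est}(x,\delta)$, then $x\leftarrow\arg\min_{\mathcal X}\{\langle g,\cdot\rangle+h\}$.
3. Return $x$.

RPMD starts from any $x^0\in\mathcal X$. In *epoch* $k=1,2,\dots$ it uses the parameters for $\varepsilon=\varepsilon_k=2^{-k}$ and computes
$$x^k=\mathrm{Solve}\big(\varepsilon\psi(\cdot-x^{k-1}),\,x^{k-1},\,\varepsilon\big).$$
This call has depth $0$. Calls at depth $\ell$ have accuracy $\delta_\ell=m^\ell\varepsilon$.

Every minimization splits over the players, and the schedule of calls does not depend on the feedback. RPMD is therefore uncoupled.

## 4. Last-Iterate Convergence Rates

For $t\ge3$ and a sufficiently large $c$, define
$$\Gamma_t=\exp\Big(c\sqrt{\ln t\cdot\ln(\rho^{-1}\ln t)}\Big).$$
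For fixed $\rho$ we have $\Gamma_t=t^{o(1)}$. In Example 2.2 this holds as long as $\ln d=t^{o(1)}$.

### 4.1 Without Shared Randomness

**Theorem 4.1.** *For every $t\ge3$, RPMD with $m=1$ satisfies*
$$\mathbb E[\mathrm{GAP}(\pi^t)]\le MD\,\Gamma_t\,t^{-\beta}.$$
*With probability at least $0.99$, $\mathrm{GAP}(\pi^t)$ itself obeys this bound for all $t\ge3$ simultaneously. Almost surely it does so for all sufficiently large $t$.*

### 4.2 Proof Sketch of Theorem 4.1

Appendix A gives the complete proofs.

**(1) Gradient estimates.** Call an epoch *good* if each of its calls $\mathrm{Est}(x,\delta)$ returns $g$ with $\|g-F(x)\|_*\le\delta/H$.

**Lemma 4.2.** *An epoch is good with probability at least $1-\varepsilon/100$.*

**(2) Residuals of the played profiles.** *Settle* decreases a large residual in any norm, but it amplifies the error of its recursive calls by about $K$. *Locate* removes this amplification, but its profiles are near equilibrium only if it starts near $\pi^h$. When they run in this order, neither loss accumulates over the levels of the recursion.

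**Lemma 4.3.** *Let $m\in\{1,m_*\}$, let epoch $k$ be good, and put $a=r(x^{k-1})$. Then $r(x^k)\le2\varepsilon$. Every profile $x$ at which a depth-$\ell$ call runs $\mathrm{Est}$ satisfies $r(x)\le K^2(a+K^3\delta_\ell)$.*

**(3) Length of an epoch.** Each level multiplies both the strength and the number of calls by about $K$. For $m=1$ there are about $\varepsilon^{-1/\nu}$ estimates, each taking about $\varepsilon^{-\kappa}$ rounds.

**Lemma 4.4.** *Let $T_\ell$ be the total number of rounds in the estimates made by the depth-$\ell$ calls of an epoch. If $m=1$, then $\sum_\ell T_\ell\le K^c\varepsilon^{-1/\beta}$. If $m=m_*$, then*
$$\sum_\ell T_\ell\le K^c\varepsilon^{-\kappa},\qquad\sum_\ell m^\ell T_\ell\le K^c\varepsilon^{-1/\alpha}.$$

Since $K=\varepsilon^{-o(1)}$ for fixed $\rho$, the three lemmas give the rate.

### 4.3 With a Shared Seed or a Known Horizon

With $m=m_*$, deeper calls play worse profiles but need fewer samples. A shared seed lets the players spread these rounds out, as in the exploration–exploitation scheme of Fiegel et al. (2025).

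In *diluted RPMD*, each round requested by a depth-$\ell$ call becomes a block of $m^\ell$ rounds. The seed selects one round of the block uniformly at random, and the requested profile is played there. In the other rounds the players play $x^{k-1}$ and discard the feedback.

**Theorem 4.5.** *Let $m=m_*$.*

*(a) Diluted RPMD satisfies $\mathbb E[\mathrm{GAP}(\pi^t)]\le MD\,\Gamma_t\,t^{-\alpha}$ for every $t\ge3$.*

*(b) Suppose the players run undiluted RPMD and play its latest epoch output in a known round $T\ge3$. Then $\mathbb E[\mathrm{GAP}(\pi^T)]\le MD\,\Gamma_T\,T^{-1/\kappa}$.*

Depth $\ell$ makes about $m^{2\ell}$ estimates of about $(m^\ell\varepsilon)^{-\kappa}$ rounds each, and dilution multiplies this by $m^\ell$. The total is about $m^{(3-\kappa)\ell}\varepsilon^{-\kappa}$, which explains the threshold $\kappa=3$, that is, $p=3/2$.

## 5. Matching Lower Bounds

Let $\mathcal G_N$ consist of the games and noise laws of Section 2 with
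$$\mathcal X_i=[-N^{-1/2},N^{-1/2}],\qquad\text{the Euclidean norm},\qquad D=2,\qquad M=8.$$
Each strategy set is a rescaled two-action simplex. The first theorem applies even to centralized algorithms.

**Theorem 5.1.** *For every $T$ there is an $N$ such that every randomized algorithm satisfies*
$$\sup_{\mathcal G_N}\mathbb E[\mathrm{GAP}(\pi^T)]\ge c\,T^{-1/\kappa},\qquad\sup_{\mathcal G_N}\frac1T\sum_{t\le T}\mathbb E[\mathrm{GAP}(\pi^t)]\ge c\,T^{-\alpha}.$$

Thus neither exponent in Theorem 4.5 can be improved. The next theorem shows that part (a) needs both the shared seed and the expectation.

**Theorem 5.2.** *For every $\beta'>\beta$ and $B>0$ there is an $N$ with the following properties.*

*(a) Every uncoupled algorithm without shared randomness has $\mathbb E[\mathrm{GAP}(\pi^t)]>Bt^{-\beta'}$ for some instance in $\mathcal G_N$ and some $t\ge3$.*

*(b) For every randomized algorithm there is an instance in $\mathcal G_N$ on which, with probability at least $1/10$, some $t\ge3$ has $\mathrm{GAP}(\pi^t)>Bt^{-\beta'}$.*

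Appendix B gives the proofs. For Theorem 5.1 we hide a chain of directions, each of which is discovered at a rate at most proportional to the current gap. For Theorem 5.2 we hide a threshold for an average of the players' strategies. With independent seeds this average concentrates, so the players cannot probe the threshold by rare joint excursions.

## 6. Related Literature

Ito et al. (2026) and Zheng et al. (2026) obtained anytime rates of order $t^{-1/5}$ for constrained problems. The rate $t^{-1/4}$ is due to Sohrabi et al. (2026) without constraints and to Kim & Alacaoglu (2026) with constraints. Their single-loop methods are much simpler than RPMD. Under heavy tails, Sadiev et al. (2023) treat averaged iterates for monotone problems.

The doubling perturbations in *Update* are the recursive regularization of Allen-Zhu (2018). It was developed for minimax and monotone problems by Chen & Luo (2024), Ji et al. (2026), Alacaoglu (2026) and Lee & Kim (2026). These works bound the residual of the output. For Euclidean games with $p=2$ and $\nu=1$, their logarithmic overhead is smaller than that of Theorem 4.5(b).

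*Settle* is a proximal point iteration (Rockafellar, 1976). *Locate* adapts the inexact proximal extragradient step of Solodov & Svaiter (1999) and Nemirovski (2004). The estimator is a playerwise median of means (Nemirovski & Yudin, 1983; Hsu & Sabato, 2016). What we add is the recursion that combines these tools while controlling every played profile.

Fiegel et al. (2025) showed, for matrix games with bandit feedback, that a last-iterate requirement restricts the information players can collect. Our lower bounds use the same principle. Hiding a chain behind rare feedback follows Arjevani et al. (2023), and the $T^{-1/\kappa}$ bound is the classical two-point argument of Nemirovski & Yudin (1983).

## 7. Conclusion

We have determined the optimal last-iterate exponents for all $p\in(1,2]$ and $\nu\in(0,1]$, with and without shared randomness. The bounds match in the exponent only, and we do not know whether $\Gamma_t$ can be made polylogarithmic in this generality. RPMD needs a common clock and known problem parameters. The lower bounds use many players and noise whose law depends on the current profile, and in Theorem 5.2 also on the round. They leave open fixed dimension and additive i.i.d. noise.

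## A. Proofs for Section 4

### A.1 Proof of Lemma 4.4

At depth $\ell$ the strength is at least $K^\ell\varepsilon$. Since $2/\rho\le H$, a pass at depth $\ell$ requires
$$\mu/\varepsilon<m^{\ell(1-1/\nu)}(H/\varepsilon)^{1/\nu}\le2^J.$$
Hence each call makes at most $J$ passes. Moreover, if depth $\ell\ge1$ occurs, then
$$(Km^{1/\nu-1})^{\ell-1}<(H/\varepsilon)^{1/\nu}.\tag{3}$$
Inequality (3) also holds for $\ell=0$. In particular, $\ell\le J$.

We have $\ln K\ge2\ln H$ and $\ln K\ge2\sqrt{\ln(1/\varepsilon)\ln H}$, and in fact $\ln K$ is at least the sum of these two quantities. So (3) gives
$$2(\ell-1)\ln H\le\frac{2\ln H\,(\ln H+\ln(1/\varepsilon))}{\nu\ln K}\le\frac{\ln K}{\nu}.$$
That is, $H^{2(\ell-1)}\le K^{1/\nu}$.

A call makes at most $2nJ\le KH^2$ recursive calls and at most $n(J+1)\le KH^2$ estimates. Depth $\ell$ therefore makes at most $(KH^2)^{\ell+1}\le K^cK^{\ell-1}$ estimates.

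If $m=1$, then $K^{\ell-1}\le(H/\varepsilon)^{1/\nu}$ and each estimate takes at most $K^c\varepsilon^{-\kappa}$ rounds. Thus $T_\ell\le K^c\varepsilon^{-\kappa-1/\nu}=K^c\varepsilon^{-1/\beta}$.

If $m=m_*$, then $K=m^2H^2$, so $K^{\ell-1}\le K^{1/\nu}m^{2\ell}$. By (3), $m^{\ell-1}\le(H/\varepsilon)^{1/(1+\nu)}$, which also gives $\delta_\ell\le K$. Each estimate thus takes at most $2K(K/\delta_\ell)^\kappa$ rounds. Hence
$$T_\ell\le K^cm^{(2-\kappa)\ell}\varepsilon^{-\kappa}\le K^c\varepsilon^{-\kappa},\qquad m^\ell T_\ell\le K^c\varepsilon^{-\kappa-(3-\kappa)_+/(1+\nu)}=K^c\varepsilon^{-1/\alpha}.$$
Summing over the at most $J+1\le K$ depths proves the lemma. ∎

### A.2 Proof of Lemma 4.2

**One batch.** The conjugate $\psi^*=\frac12\|\cdot\|_*^2$ of a $\rho$-strongly convex function is $\rho^{-1}$-smooth. Hence martingale differences $\eta_s$ satisfy
$$\mathbb E\Big\|\sum_s\eta_s\Big\|_*^2\le\rho^{-1}\sum_s\mathbb E\|\eta_s\|_*^2.$$

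Condition on the history before a batch of $b$ rounds. Let $w=(16b)^{1/p}$ and $\xi'=\xi\mathbf 1\{\|\xi\|_*\le w\}$. With probability at least $15/16$, no noise vector in the batch is truncated.

The conditional mean of $\xi'$ has norm at most $w^{1-p}$, and the centered version of $\xi'$ has second moment at most $4w^{2-p}$. The average of the centered versions thus has second moment at most $4w^{2-p}/(\rho b)=64w^{2-2p}/\rho$. By Markov's inequality, with probability at least $7/8$ the batch error is at most
$$e_0:=33\rho^{-1/2}b^{-1/\kappa}.$$
Call such a batch accurate. By the Azuma–Hoeffding inequality, at least $3K/4$ batches are accurate, except with probability $e^{-K/32}$.

**The selection.** Suppose this event holds. Let $s_i$ be the least radius of a ball around $F_i(x)$ containing more than half of player $i$'s averages. At least $K/2$ of her averages have error at least $s_i$, and at least $K/4$ of those come from accurate batches. Summing squared errors over players and accurate batches gives $\frac K4\sum_is_i^2\le Ke_0^2$.

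Her selected ball has radius at most $2s_i$ and shares an average with the ball of radius $s_i$ around $F_i(x)$. Her error is therefore at most $3s_i$. The joint error is at most $6e_0\le198\rho^{-1/2}\delta/H^2\le\delta/H$.

**Union bound.** By A.1, an epoch makes at most $(J+1)(KH^2)^{J+1}\le K^{5J}$ estimates. By (2), $J\le H/30$ and $\ln K\le H/64$, so $K^{5J}\le e^{K/64}$. The failure probability is at most $e^{-K/64}\le e^{-\rho H/16}\le\varepsilon/100$. ∎

### A.3 Removing Slingshots

**Lemma A.1.** *Let $h_0$ be a perturbation, let $h_{j+1}=h_j+\lambda_j\psi(\cdot-\sigma_j)$ for $0\le j<s$, and let $\mu_j$ be the strength of $h_j$. Then every $x\in\mathcal X$ satisfies*
$$r_{h_0}(x)\le\frac2\rho\,r_{h_s}(x)+\sum_{j<s}(2\mu_j+\lambda_j)\|\sigma_j-\pi^{h_j}\|.$$

*Proof.* Write $z_j=\pi^{h_j}$ and $d_j=\|\sigma_j-z_j\|$. Adding the variational inequalities for $z_j$ and $z_{j+1}$ and using monotonicity gives
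$$\langle\nabla\psi(z_{j+1}-\sigma_j),z_{j+1}-z_j\rangle\le0.$$
By convexity of $\psi$, we get $\|z_{j+1}-\sigma_j\|\le d_j$, and so $\|z_{j+1}-z_j\|\le2d_j$. Therefore
$$\|x-\sigma_j\|\le\|x-z_s\|+2\sum_{j<l<s}d_l+d_j.$$
By (1), $r_{h_0}(x)\le r_{h_s}(x)+\sum_j\lambda_j\|x-\sigma_j\|$. Substitute the last display, and use $\sum_{j<l}\lambda_j\le\mu_l$ and $\mu_s\|x-z_s\|\le r_{h_s}(x)/\rho$. ∎

### A.4 Proof of Lemma 4.3

For a call with accuracy $\delta$, put
$$R=a+K^3\delta,\qquad\delta'=m\delta,\qquad\tau=\delta/H,\qquad Q=KH\delta'/10.$$
Since $a\le1\le\delta/\varepsilon$, the definitions and (2) give
$$H\delta'\le\sqrt K\,\delta,\qquad10Q\le K^{3/2}\delta\le R,\qquad e^{-\rho H/16}R\le\tau.\tag{4}$$

Say that $\mathrm{Solve}(h,x,\delta)$ is *admissible* if $r_h(x)\le R$. We claim that an admissible call has the following properties, where $h$ and $\mu$ denote current values.

1. Its recursive calls are admissible, and each of their new slingshots is within $R/(\rho\mu)$ of $\pi^h$.
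2. Each slingshot added in *Update* is within $\delta/(6J\mu)$ of $\pi^h$.
3. Each profile at which it runs $\mathrm{Est}$ has residual at most $R$. In *Locate* this refers to the perturbation passed to the preceding recursive call, and in *Finish* to the current perturbation.
4. Its output has residual at most $\delta$ for its input perturbation.

We use induction on the height of the call in the recursion tree, which is finite by A.1. Consider a pass that starts with $r_h(x)\le R$, and write $x^*=\pi^h$.

**Settle.** Since $\nabla\psi(0)=0$, the recursive call is admissible whenever $r_h(x)\le R$. Let $y$ be its output and $s=\|y-x\|$. Test the residual of $y$ against $x$, test that of $x$ against $y$, and add. Strong monotonicity gives
$$(K+\rho)\mu s^2\le(\delta'+r_h(x))s.$$
By (1),
$$r_h(y)\le\delta'+K\mu s\le\frac K{K+\rho}\,r_h(x)+2\delta'.$$
The fixed point of this recursion is at most $4K\delta'/\rho\le R$. So the residual stays at most $R$, and (1) gives property 1 for these calls. Since $(K/(K+\rho))^n\le e^{-\rho H/2}$, after $n$ steps we have
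$$r_h(x)\le5K\delta'/\rho\le Q,\qquad\mu\|x-x^*\|\le5K\delta'/\rho^2\le\sqrt\rho\,Q/4.\tag{5}$$

**Locate.** Let $q_j,\sigma_j$ be the values after $j$ steps, and put $P_j=q_j(x^*)-q_j(\sigma_j)$. Each $q_j$ is $\rho\mu$-strongly convex, so
$$q_j(u)-q_j(\sigma_j)\ge\tfrac{\rho\mu}2\|u-\sigma_j\|^2\quad\text{for all }u\in\mathcal X.\tag{6}$$

Suppose the call with slingshot $\sigma_j$ is admissible. Let $y$ be its output and $f=\langle F(y),\cdot\rangle+h$. Monotonicity and convexity give
$$f(x^*)-f(y)\le\langle F(x^*)+\nabla h(x^*),x^*-y\rangle\le0.$$
For $u\in\mathcal X$, the residual bound for $y$, convexity and Young's inequality give
$$\begin{aligned}f(y)-f(u)&\le\tfrac{K\mu}2\big(\|u-\sigma_j\|^2-\|y-\sigma_j\|^2\big)+\delta'\big(\|y-\sigma_j\|+\|u-\sigma_j\|\big)\\&\le K\mu\|u-\sigma_j\|^2+\frac{\delta'^2}{K\mu}.\end{aligned}\tag{7}$$
By Young's inequality and (6), the estimation error satisfies
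$$\langle g-F(y),x^*-\sigma_{j+1}\rangle\le\tau\|x^*-\sigma_{j+1}\|\le\tfrac12P_{j+1}+\frac{\tau^2}{\rho\mu}.$$
The update of $q$ means that
$$P_{j+1}=(1-\theta)\big[P_j-q_j(\sigma_{j+1})+q_j(\sigma_j)\big]+\theta\big[f(x^*)-f(\sigma_{j+1})+\langle g-F(y),x^*-\sigma_{j+1}\rangle\big].$$
Apply (6) and (7) with $u=\sigma_{j+1}$. The terms in $\|\sigma_{j+1}-\sigma_j\|^2$ have a nonpositive sum, because $\theta K=\rho/4\le(1-\theta)\rho/2$. With $E=\delta'^2/(K\mu)+\tau^2/(\rho\mu)$, we obtain
$$(1-\theta/2)(P_{j+1}-2E)\le(1-\theta)(P_j-2E).$$

Hence $P_j\le e^{-\theta j/2}P_0+2E$ as long as the first $j$ calls are admissible. Here $P_0=\frac\mu2\|x-x^*\|^2$. By (4), (5) and (6),
$$\mu\|\sigma_j-x^*\|\le\frac Q4e^{-\theta j/4}+\frac{2\delta'}{\sqrt{\rho K}}+\frac{2\tau}\rho\le\frac Q4e^{-\theta j/4}+\frac{4\tau}\rho\le Q.\tag{8}$$
By (1), (5) and (8), the next call starts with residual at most $Q+2KQ\le K^3\delta'$, so it is admissible. Induction on $j$ completes property 1. Property 3 holds for each $y$ because $\delta'\le R$.

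**Update.** Since $\theta n/4=\rho H/16$, (2), (4) and (8) give
$$\mu\|\sigma_n-x^*\|\le5\tau/\rho\le\delta/(6J).$$
This is property 2. For the updated perturbation, $x$ has residual at most $3Q\le R$. So the next pass, or *Finish*, starts as required.

**Finish.** Let $x^+$ be the iterate after $x$. Its optimality condition and strong convexity give
$$\rho\mu\|x^+-x\|\le r_h(x)+\tau,\qquad r_h(x^+)\le\|F(x^+)-g\|_*\le\tau+\|x^+-x\|^\nu.$$
Now $\rho\mu\ge2\tau^{1-1/\nu}$, so $(s/(\rho\mu))^\nu\le\tau(s/(2\tau))^\nu\le\tau+s/2$ for all $s\ge0$. Therefore
$$r_h(x^+)\le\tfrac12r_h(x)+\tfrac52\tau.$$
The residual stays at most $R$, which completes property 3, and by (4) it ends at most $6\tau$. By Lemma A.1 and property 2, the residual for the input perturbation is at most $12\tau/\rho+3J\cdot\delta/(6J)\le\delta$. This is property 4, and the claim is proved.

**Conclusion.** The depth-$0$ call starts with residual $a$, so it is admissible, and hence so is every call. Its input perturbation has gradient norm at most $\varepsilon$ on $\mathcal X$. Thus $r(x^k)\le2\varepsilon$.

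Now let a depth-$\ell$ call run $\mathrm{Est}$ at $x$, and take $R=a+K^3\delta_\ell$. The perturbation in property 3 was built from the depth-$0$ input by at most $J+1$ nested calls. Each added at most $J$ slingshots covered by property 2, and at most one covered by property 1. Lemma A.1 and (2) give
$$r(x)\le\varepsilon+\frac{2R}\rho+(J+1)\Big(\frac{\delta_\ell}2+\frac{(K+2)R}\rho\Big)\le\frac{5JKR}\rho\le K^2R.\qquad∎$$

### A.5 Proofs of Theorems 4.1 and 4.5

The epoch and block boundaries are deterministic. Let round $t$ lie in epoch $k$, with parameters $\varepsilon$ and $K$. By Lemma 4.2, epochs $k-1$ and $k$ are both good except with probability at most $\varepsilon$. On that event, Lemma 4.3 gives $r(x^{k-1})\le4\varepsilon$, which is trivial for $k=1$. It also shows that every profile requested at depth $\ell$ has gap at most $2K^5m^\ell\varepsilon$.

For $m=1$, this bounds $\mathrm{GAP}(\pi^t)$ by $2K^5\varepsilon$. In diluted RPMD, the requested profile is played in round $t$ with probability $m^{-\ell}$, and $x^{k-1}$ is played otherwise. In Theorem 4.5(b), $x^{k-1}$ is played. Since the gap never exceeds $1$, all three cases give
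$$\mathbb E[\mathrm{GAP}(\pi^t)]\le\varepsilon+4\varepsilon+2K^5\varepsilon\le3K^5\varepsilon.$$

Let $\gamma$ be $\beta$, $\alpha$ or $1/\kappa$, respectively. Summing Lemma 4.4 over the first $k$ epochs gives $t\le2K^c\varepsilon^{-1/\gamma}$. Hence $3K^5\varepsilon\le K^ct^{-\gamma}$, with a larger $c$.

Epoch $j$ lasts at least $1/\varepsilon_j$ rounds, so $\varepsilon\ge1/(2t)$. With $\lambda=\ln(\rho^{-1}\ln t)$, it follows that $\ln K\le c(\lambda+\sqrt{\lambda\ln t})$. If $\lambda\le\ln t$, then $K^c\le\Gamma_t$. Otherwise $\Gamma_t\ge t$ and the claimed bounds are trivial.

Finally, $\sum_k\varepsilon_k/100=0.01$. So all epochs are good with probability at least $0.99$, and by the Borel–Cantelli lemma almost surely all but finitely many are good. This proves the pathwise statements of Theorem 4.1. ∎

## B. Proofs for Section 5

Strategies are scalar here. Every continuous $V$ on $\mathcal X$ is therefore the gradient operator of a game, namely $v_i(\pi)=\int_0^{\pi_i}V_i(s,\pi_{-i})\,ds$.

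The vertices of $\mathcal X$ are unit vectors. A uniformly random vertex $u$ satisfies
$$\mathbb E\langle u,\pi\rangle^2\le1/N\quad\text{for every fixed }\pi\in\mathcal X.\tag{9}$$

For $\|w\|\le1$, let $\mathrm{mask}(w)$ equal $w/\|w\|^\kappa$ with probability $\|w\|^\kappa$, in which case it *fires*, and $0$ otherwise. Its mean is $w$. Since $(\kappa-1)p=\kappa$, its $p$-th moment is at most $1$, so $\mathrm{mask}(w)-w$ has $L^p$-norm at most $2$. Each round uses fresh randomness, independent of the players' seeds.

### B.1 Proof of Theorem 5.1

**Two constant games.** Fix a vertex $u$ and put $\varepsilon=(2T)^{-1/\kappa}$. Take $V\equiv\pm\varepsilon u$ with feedback $\mathrm{mask}(V)$. With probability at least $1/2$, all feedback up to round $T$ is zero, and the play is then the same in both games. The two gaps of any profile sum to $2\varepsilon$. Averaged over the sign, $\mathbb E[\mathrm{GAP}(\pi^t)]\ge\varepsilon/2$ for each $t\le T$.

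This proves the first bound, and the second when $\alpha=1/\kappa$. It remains to prove the second bound with exponent $(1+\nu)/(3+\kappa\nu)$.

**The chain game.** Set
$$k=\lceil T^{2/(3+\kappa\nu)}\rceil,\quad\gamma=\frac1{4\sqrt k},\quad\lambda=\gamma^{\nu-1},\quad s=\gamma^\nu,\quad\eta=\frac{\gamma^2}{3k}.$$
Draw independent uniform vertices $u_1,\dots,u_k$. Call them *regular* if $|\langle u_i,u_j\rangle|\le\eta$ for all $i\ne j$, and some $\hat\pi\in\mathcal X$ has $\langle u_j,\hat\pi\rangle\ge2\gamma$ for all $j$.

They are regular with probability tending to $1$ as $N\to\infty$. The first condition follows from (9). For the second, take $\hat\pi=N^{-1/2}\operatorname{sign}(\sum_ju_j)$. By the law of large numbers, $\langle u_j,\hat\pi\rangle\to\mathbb E|Z|/k$, where $Z$ is a sum of $k$ independent signs. By Hölder's inequality,
$$\mathbb E|Z|\ge(\mathbb EZ^2)^{3/2}/(\mathbb EZ^4)^{1/2}\ge\sqrt{k/3}>2\gamma k.$$

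For $\pi\in\mathcal X$, let $x_j=\langle u_j,\pi\rangle+2j\eta$ and define
$$b_0=\min\{\gamma,\,2\gamma+\min_jx_j\},\quad b_j=\min\{b_{j-1},x_j\},\quad a_j=b_{j-1}-b_j,\quad V(\pi)=\lambda\sum_ja_ju_j.$$
Then $b_k=\min\{\gamma,\min_jx_j\}$ and $b_0=\min\{\gamma,2\gamma+b_k\}$. Hence $\sum_ja_j\le2\gamma$ and $\|V\|\le2s$.

Let $\Delta$ denote differences between two profiles. The numbers $a_j$ and $x_j-b_j$ are nonnegative with product zero, so $\Delta a_j\,\Delta(x_j-b_j)\le0$. Also $|\Delta b_0|\le|\Delta b_k|$. Therefore
$$\sum_j\Delta a_j\Delta x_j\le\sum_j\Delta a_j\Delta b_j=\tfrac12\big((\Delta b_0)^2-(\Delta b_k)^2\big)-\tfrac12\|\Delta a\|^2\le-\tfrac12\|\Delta a\|^2.$$
So the game is monotone, and $\|\Delta a\|\le2\|\Delta x\|$. The Gram matrix of regular vertices has norm at most $2$, which gives
$$\|\Delta V\|\le4\lambda\min\{\|\Delta\pi\|,\gamma\}\le4\|\Delta\pi\|^\nu.$$

**The feedback.** Let $\chi=\lambda s^{\kappa-1}/2$, and draw $\omega_t$ uniformly from $[0,1)$. Return $2s^{1-\kappa}u_j$ if
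$$\omega_t\in I_j:=\big[\chi(b_0-b_{j-1}),\ \chi(b_0-b_j)\big),$$
and return $0$ if $\omega_t$ lies in no $I_j$. The intervals have total length at most $s^\kappa\le1$. The feedback has mean $V(\pi^t)$ and $p$-th moment at most $2^p$. Regular vertices therefore give an instance in $\mathcal G_N$.

**A simulated run.** Keep a counter, starting at $f_1=1$. If $f=f_t\le k$, compute $b_0,\dots,b_{f-1}$ at $\pi^t$ using only $u_1,\dots,u_{f-1}$. Increase the counter by one exactly when
$$\chi(b_0-b_{f-1})\le\omega_t<\chi b_0.\tag{10}$$
In every round, generate the feedback from the chain truncated to the indices below $f_{t+1}$.

Given the seeds and the $\omega$'s, the event $\{f_t=f\}$ and the profile $\pi^t$ on that event depend only on $u_1,\dots,u_{f-1}$. Let $\mathcal E$ be the event that the vertices are regular and that $|\langle u_j,\pi^t\rangle|\le\eta$ for all $t\le T$ and $j\ge f_t$. By (9) and Chebyshev's inequality, we can choose $N$, independently of the algorithm, so that $\Pr(\mathcal E^c)\le1/(8T)$.

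On $\mathcal E$, with $f=f_t\le k$, we have $0\le x_f\le x_{f+1}\le\dots\le x_k$ and $x_f\le\gamma^2$. So the indices $j\ge f$ do not affect $b_0,\dots,b_{f-1}$. Moreover, $I_j$ is empty for $j>f$, and $I_f$ lies inside the interval (10). Hence the simulated and true runs coincide on $\mathcal E$.

**The cost of a discovery.** Work on $\mathcal E$ with $f=f_t\le k$. If $a_j>0$, then $\langle u_j,\pi^t\rangle\le x_j=b_j\le\gamma$. Also $\sum_ja_j=\min\{\gamma-b_k,2\gamma\}\ge\gamma/2$. Deviating to $\hat\pi$ gives
$$\mathrm{GAP}(\pi^t)\ge\lambda\gamma^2/2=s\gamma/2.\tag{11}$$
Deviating to $u_f$ and using $a_f\ge b_{f-1}-\gamma^2$ gives
$$\mathrm{GAP}(\pi^t)\ge\lambda(a_f-2\gamma\eta-2\gamma^2)\ge\lambda(b_{f-1}-4\gamma^2).$$
Together these yield $\lambda b_{f-1}\le9\,\mathrm{GAP}(\pi^t)$. The interval (10) thus has length at most $5s^{\kappa-1}\mathrm{GAP}(\pi^t)$.

Let $G=\mathbb E[\mathbf 1_{\mathcal E}\sum_{t\le T}\mathrm{GAP}(\pi^t)]$. Then $\mathbb E[f_T-1]\le5s^{\kappa-1}G+1/8$. If $G\le ks^{1-\kappa}/20$, Markov's inequality gives $\Pr(f_T>k)\le3/8$. In that case $\Pr(\mathcal E,\,f_T\le k)\ge1/2$, and (11) gives $G\ge Ts\gamma/4$. In either case,
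$$G\ge\min\{ks^{1-\kappa}/20,\ Ts\gamma/4\}\ge c\,T^{1-(1+\nu)/(3+\kappa\nu)}.$$
Some regular choice of the vertices has expected cumulative gap at least $G$. ∎

### B.2 Proof of Theorem 5.2

Put $g_t=Bt^{-\beta'}$ and $l_t=(12g_t)^{1/\nu}$. Since $\beta'>\beta$, there is a $t_0\ge3$ with
$$\sum_{t>t_0}(3l_t)^{1+\kappa\nu}\le1/32.$$
Choose $T>t_0$ so large that $\varepsilon:=8g_T$ and $\eta:=l_T$ satisfy $t_0\varepsilon^\kappa\le1/4$ and $\eta<1/8$. Take $N\ge\max\{64t_0,\,4T/\eta^2\}$.

**The games.** Under all-zero feedback, the law of the play does not depend on the game. By (9) we can fix a vertex $u$ such that, under all-zero feedback, the event
$$\mathcal A=\{\langle u,\pi^t\rangle\le1/4\text{ for all }t\le t_0\}$$
has probability at least $3/4$. For $a\in[1/4,1/2]\cup\{1\}$, let
$$V_a(\pi)=\big(\varepsilon-(\langle u,\pi\rangle-a)_+^\nu\big)u.$$
The feedback is $\mathrm{mask}(V_a(\pi^t))$ for $t\le t_0$, and $\varepsilon u+\mathrm{mask}(V_a(\pi^t)-\varepsilon u)$ afterwards. These instances lie in $\mathcal G_N$.

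Define the *reference run* by giving feedback $0$ up to round $t_0$ and $\varepsilon u$ afterwards. Let $S_t=\langle u,\pi^t\rangle$ in this run. Each true run follows the reference run until a mask fires.

In game $a=1$, whatever the seeds, no mask fires with probability at least $3/4$. In that case
$$\mathrm{GAP}(\pi^T)=\varepsilon(1-S_T).\tag{12}$$

**Overshooting.** For a real sequence $(s_t)$, put
$$W_t(a)=\sum_{t_0<j<t}(s_j+\eta-a)_+^{\kappa\nu}.$$
Say that the sequence *overshoots* $a$ at time $t\in(t_0,T]$ if $W_t(a)\le1/4$ and $s_t>a+2l_t$.

*If $s_T\ge3/4$, the sequence overshoots at least half of $[1/4,1/2]$ in measure.* To see this, let $a\in[1/4,1/2]$ never be overshot. Since $s_T>a+2l_T$, we have $W_T(a)>1/4$. Let $t$ be the first time with $W_{t+1}(a)>1/4$. Every $j\in(t_0,t]$ has $W_j(a)\le1/4$, and hence $s_j+\eta-a\le3l_j$. Therefore
$$\frac14<\sum_{t_0<j\le T}(s_j+\eta-a)_+^{\kappa\nu}\,\mathbf 1\{s_j+\eta-a\le3l_j\}.$$
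The integral of the right side over $a$ is at most $\sum_{j>t_0}(3l_j)^{1+\kappa\nu}\le1/32$. So such $a$ form a set of measure at most $1/8$, as claimed.

Now fix seeds for which $\mathcal A$ holds and $|S_j-s_j|\le\eta$ for all $j\le T$. Suppose $(s_j)$ overshoots $a\in[1/4,1/2]$ at time $t$. In game $a$, a mask fires before round $t$ with probability at most $t_0\varepsilon^\kappa+W_t(a)\le1/2$. If none fires, then $\langle u,\pi^t\rangle=S_t>a+l_t$, and deviating to $-u$ shows that
$$\mathrm{GAP}(\pi^t)>l_t^\nu-\varepsilon\ge4g_t.\tag{13}$$

**Part (a).** Suppose $\mathbb E[\mathrm{GAP}(\pi^t)]\le g_t$ for all $t\ge3$ in all these games. Take $s_t=\mathbb ES_t$. By (12), $\frac34\varepsilon(1-s_T)\le g_T$, so $s_T\ge3/4$. Hence some $a\in[1/4,1/2]$ is overshot at some time $t$.

In the reference run the feedback is deterministic and the seeds are independent, so the players' strategies are independent. Thus $\operatorname{Var}S_j\le1/N$. By Chebyshev's inequality, $|S_j-s_j|\le\eta$ for all $j\le T$ with probability at least $3/4$. This event and $\mathcal A$ hold together with probability at least $1/2$. By (13), game $a$ has $\mathbb E[\mathrm{GAP}(\pi^t)]>\frac12\cdot\frac12\cdot4g_t=g_t$, a contradiction.

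**Part (b).** Suppose the probability of a violation is below $1/10$ in all these games. By (12), $\Pr(S_T<3/4)\le2/15$. So with probability at least $1/2$, both $\mathcal A$ and $S_T\ge3/4$ hold.

For such seeds take $s_t=S_t$. A uniformly random $a\in[1/4,1/2]$ is overshot with probability at least $1/2$, and (13) then holds with probability at least $1/2$. Averaged over $a$, the probability of a violation is at least $1/8$, a contradiction. ∎
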